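\documentclass[aps,prl,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\E}{\mathbb E}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\D}{\mathcal D}
\newcommand{\N}{\mathcal N}
\begin{document}

\title{The Spin Glass Transition : Many Universality Classes on One Lattice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the static exponents of an Ising spin glass at a finite temperature transition can depend on the distribution of the interactions. In every integer dimension $d\ge4$ we construct a hierarchical lattice on which $\eta$, and $\nu$ up to a common factor, follow prescribed step functions of the kurtosis to any given accuracy. Each step belongs to its own renormalization fixed point, with one relevant direction. In particular, binomial, uniform, Gaussian and exponential interactions lie in four different universality classes on a single lattice of dimension 4.
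\end{abstract}
\maketitle

A spin glass is a magnet whose couplings have random signs, so that they cannot all be satisfied at once. The standard model, introduced by Edwards and Anderson in 1975 \cite{EA}, places Ising spins on a lattice and draws the couplings independently from a symmetric law. The freezing temperature depends on this law. According to the principle of universality, the critical exponents should not.

Bernardi, Lemke, Mari, Campbell, Alegr\'{\i}a and Colmenero \cite{source} concluded from simulations that they do, and asked for a theoretical basis for the effect. In dimension 4 the estimates were $\eta=-0.31,-0.37,-0.47,-0.60$ for the binomial, uniform, Gaussian and exponential laws, and the kurtosis was suggested as the controlling parameter \cite{BC}. Later numerical and series work has mostly favoured universality \cite{univ}, although differences in dimension 4 have continued to be reported \cite{LC}. Neither position has been proved.

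On hierarchical lattices the question can be studied with an exact renormalization map \cite{hier}. The rigorous analysis of this map for spin glasses goes back to Collet and Eckmann \cite{CE}. On the diamond lattice, Nogueira {\it et al.} \cite{Nog} found numerically that the same four laws reach a single critical fixed point, and left open whether this persists beyond the Migdal--Kadanoff scheme. Other failures of universality are known. Exponents can vary when some bonds are exempt from the iteration \cite{hier}, between different lattices of equal dimension \cite{Neroli}, and in coupled planar Ising models with disorder \cite{Delfino}. We know of no earlier proof that the law of the couplings alone can change the static exponents of a finite temperature spin glass transition.

Here we give such a proof. Let $G$ be a series--parallel network, the cell, with $M$ oriented bonds and terminals $A,B$ at distance $L$. Let $G_0$ be one bond. To form $G_{n+1}$, replace every bond of $G_n$ by a copy of $G$, with $A$ at the tail of the bond. The dimension is $d=\ln M/\ln L$. The Gibbs weight is $\exp(\sum K_{xy}\sigma_x\sigma_y)$, where $K=\beta J$ and the $J$ are independent with law $P$. Summing out the inner spins of a cell defines a map $R$ on coupling laws. The effective coupling between the terminals of $G_n$ has law $\mu_n=R^n\mu_0$, where $\mu_0$ is the law of $\beta J$. The spin glass susceptibility and the correlation length are given by
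\[
\chi_n=\frac1{|G_n|}\sum_{x,y}\E\av{\sigma_x\sigma_y}^2,\qquad
\xi^{-1}=-\lim_{n\to\infty}L^{-n}\ln\E\av{\sigma_A\sigma_B}^2 ,
\]
where $|G_n|\asymp M^n$ is the number of sites.

\medskip
\noindent{\bf Theorem.} {\it Fix an integer $d\ge4$, disjoint compact intervals $I_1,\dots,I_k\subset[1,\infty)$, and numbers $S<\infty$, $\epsilon>0$, $\bar\nu_i>0$ and $2-d<\bar\eta_i<\min(d-4,2)$. Let $\mathcal P_i$ be the set of symmetric laws with $\E J^2=1$, $\E J^4\in I_i$ and $\E J^6\le S$. There exist a cell with $M=L^d$, fixed points $\mu_1^*,\dots,\mu_k^*$ of $R$, and exponents satisfying
\[
|\eta_i-\bar\eta_i|<\epsilon,\qquad |\nu_i/\nu_j-\bar\nu_i/\bar\nu_j|<\epsilon,
\]
such that every $P\in\mathcal P_i$ has a critical point $0<\beta_c<\infty$ with the following properties.

(a) For $\beta<\beta_c$, $\xi$ is finite and $\chi_n$ is bounded. For $\beta>\beta_c$, $\liminf\chi_n/|G_n|>0$.

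(b) At $\beta_c$, $\mu_n\to\mu_i^*$. The linearization of $R$ at $\mu_i^*$ has one eigenvalue $\lambda_i>1$ and is a contraction on a complementary invariant hyperplane.

(c) As $\beta\uparrow\beta_c$, $\xi=(\beta_c-\beta)^{-\nu_i+o(1)}$, with $\nu_i=\ln L/\ln\lambda_i$.

(d) At $\beta_c$, $\chi_n=(L^n)^{2-\eta_i+o(1)}$.}
\medskip

The four laws of Ref.~\cite{source} have kurtosis $1$, $9/5$, $3$ and $6$. There is therefore one lattice of dimension 4 on which they have four different values of $\nu$, and values of $\eta$ as close as we wish to the four numbers quoted above. Only the temperature has to be tuned, since the exponents are constant on each $\mathcal P_i$.

The mechanism is as follows. Many long chains in parallel act as a sharp threshold detector for a statistic of the coupling law. Laws of different kurtosis trip different detectors on cooling. Each detector then produces a renormalized law with a shape of its own, and a further detector recognizes this shape and reproduces it. Threshold amplification by networks is an idea of Moore and Shannon and of Valiant \cite{amp}. Representing laws by curves in a plane of two statistics follows Curado and Meunier \cite{CM}, and cells designed to give unusual flows appear in Ref.~\cite{MBK}.

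We begin the proof with the composition rules. All couplings are independent and symmetric, and $t=\tanh K$. In parallel the $K$ add. In series, written $K\circ K'$, the $t$ multiply. For a law $\mu$, with $K,K'$ drawn from $\mu$, put
\[
m_1=\E\tanh^2K,\qquad m_2=\E\tanh^2(K+K'),\qquad Q=\sup_a\mu([a,a+1]).
\]
With $u=t^2$, the average of $\tanh^2(K+K')$ over signs is $[(u+u')(1+uu')-4uu']/(1-uu')^2$. This is at most $u+u'$, because $(u+u')(3-uu')\le(1+uu')(3-uu')\le4$. It is at least $u/2$, because the signs agree half of the time. Hence, for any two laws,
\begin{equation}
m_1(K\circ K')=m_1(K)m_1(K'),\qquad \tfrac12m_1(K)\le m_1(K+K')\le m_1(K)+m_1(K').
\label{rules}
\end{equation}
Expanding the same expression in $uu'$ gives
\begin{equation}
m_2=2m_1-4m_1^2+6m_1\E t^4+O\big((\E t^4)^2\big).
\label{expand}
\end{equation}

For a sum of $b$ identically distributed terms, Kesten's inequality \cite{Kesten} bounds $Q$ by $CQ(K)[b(1-Q(K))]^{-1/2}$. Esseen's inequality \cite{Esseen} bounds it by $C[b\,\E\min(1,(K-K')^2)]^{-1/2}$. The constants are absolute. Using the first when $Q(K)\le1/2$ and the second otherwise, we obtain the first of the bounds
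\begin{equation}
Q(K_1+\dots+K_b)\le\frac{C\,Q(K)}{\sqrt{b\,m_1(K)}},\qquad
Q(K_1\circ\dots\circ K_b)\le b(4+\ln2b)\max_jQ(K_j).
\label{conc}
\end{equation}
For the second, the inequality $1-\prod|t_j|\le b(1-\min|t_j|)$ shows that the modulus of the series coupling lies between $\min|K_j|-\frac12\ln2b$ and $\min|K_j|$. A union bound over $j$ then gives the result.

We next choose the detectors. Enlarge $S$ if necessary so that no $\mathcal P_i$ is empty. To each class $i$ we attach two families of curves. The {\it entry} family consists of the curves $\beta\mapsto\mu_0$ with $P\in\mathcal P_i$. The {\it memory} family is the single curve $v\mapsto\Gamma_i(v)$, the law of $q_i$ couplings in series, each with the Gaussian law $\N(v)$ of variance $v$. The positive integers $q_i$ are distinct, and each $3^{q_i}$ lies above all the intervals. By (\ref{expand}) and the sixth moment bound, the quantity
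\[
\kappa=(m_2-2m_1+4m_1^2)/(6m_1^3)
\]
tends uniformly, as $m_1\to0$, to $\E J^4$ on an entry curve and to $3^{q_i}$ on a memory curve. We can therefore label the families $\alpha=1,\dots,2k$ and choose $0<\kappa_0<\dots<\kappa_{2k}$ and $\bar m<1/4$ so that the following hold wherever $m_1\le\bar m$. On family $\alpha$, $\kappa$ stays in a compact subset of $(\kappa_{\alpha-1},\kappa_\alpha)$. The parameters satisfy $\beta\le1$ and $v\le1/20$. Both $m_1$ and $m_2$ have positive derivatives along each curve. On a memory curve this last point holds because they are smooth on $[0,\infty)$ with leading terms $v^{q_i}$ and $2v^{q_i}$.

Let $O_\alpha$ be the point where the increasing curve $\kappa=\kappa_\alpha$ meets the line $m_1+m_2=\bar m/4$. In logarithmic coordinates this line is decreasing and strictly concave. Move the $\kappa_\alpha$ slightly, one after another, so that in these coordinates every chord $O_{\alpha-1}O_\alpha$ has rational slope. The chord then lies on a level line
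\[
\Phi_\alpha:=m_1^{p_\alpha}m_2^{p'_\alpha}=\phi_\alpha
\]
with positive integers $p_\alpha,p'_\alpha$. By strict concavity, $\Phi_{\alpha'}<\phi_{\alpha'}$ in the interior of this chord for all $\alpha'\ne\alpha$.

When $m_1\ge\bar m$ we have $m_2\ge\bar m/2$, and so $\Phi_\alpha\ge2\phi_\alpha$. A curve of family $\alpha$ thus crosses $\Phi_\alpha=\phi_\alpha$ exactly once, and its value of $\kappa$ places the crossing in a fixed compact part of the open chord. Hence there is $\delta\in(0,1/2)$ such that, on every curve of family $\alpha$,
\begin{equation}
\Phi_\alpha\le(1+\delta)\phi_\alpha\quad\Longrightarrow\quad\Phi_{\alpha'}\le(1-2\delta)\phi_{\alpha'}\ \text{ for all }\alpha'\neq\alpha .
\label{sep}
\end{equation}
We say that detector $\alpha$ is {\it off} at $\mu$ if $\Phi_\alpha(\mu)\le(1-\delta)\phi_\alpha$. Let $v_i$ be the parameter at which the memory curve of class $i$ crosses its level line. Let $4m_0$ be the smallest of the values of $m_1$ and $m_2$ at the points $O_\alpha$.

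We can now describe the cell. It depends on two large numbers, $s$ and $N$, chosen in that order. Put $s_i=\lceil s^{1/\bar\nu_i}\rceil$ and $h_i=(d+2-\bar\eta_i)/2$, so that $\max(3,d/2)<h_i<d$. Fix $0<\rho<1/4$ with $3+4\rho<\min h_i$.

For a family $\alpha$ of class $i$, form a chain of $s_ip_\alpha$ single bonds and $s_ip'_\alpha$ double bonds in series. A double bond is two bonds in parallel. {\it Amplifier} $\alpha$ consists of $b_\alpha=\lceil v_i\phi_\alpha^{-s_i}\rceil$ such chains in parallel. We measure its strength by
\[
V_\alpha=b_\alpha\Phi_\alpha^{s_i}=v_ie^{y_\alpha}\big(1+O(\phi_\alpha^{s_i})\big),\qquad y_\alpha=s_i\ln(\Phi_\alpha/\phi_\alpha).
\]
The {\it core} has $2k$ parallel branches, branch $\alpha$ being $q_i$ copies of amplifier $\alpha$ in series. The {\it rod} is $N$ bundles in series. Each bundle has $b_0=\lceil N^{2+3\rho}\rceil$ parallel chains of $l=\lceil\rho\ln N/\ln(1/m_0)\rceil$ single bonds. We join $A$ to $B$ by the core followed by the rod, and call the resulting distance $L$. Thus $L=N^{1+o(1)}$.

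In parallel with this we place $k$ {\it probes}. Starting from $A$, probe $i$ has three parts in series. The {\it leash} is a series of $\lceil(d-h_i)\ln L/|\ln m_1(\N(v_i))|\rceil$ memory amplifiers of class $i$. The {\it ballast} is $W_i$ bonds in parallel. The last part is a chain of $L$ bonds. At most $L^{3+4\rho}$ bonds of the cell are not ballast, so we can choose $W_i\ge L^d/2k$ to make $M=L^d$. Bonds touching $A$ or $B$ have their tail there, ballast bonds have their tail on the leash, and the other orientations are arbitrary. The core selects the fixed point and $\lambda_i$, the rod sets the length scale, and the probes set $\eta_i$. Until further notice, constants $c,C$ are independent of $s$ and $N$.

The two phases follow from the composition rules. By (\ref{rules}),
\begin{equation}
m_1(R\mu)\le\sum_\alpha V_\alpha+k\,m_1^L .
\label{up}
\end{equation}
If $m_1\le m_0$, then $V_\alpha\le(m_1/2m_0)^{s_i}$, and so $m_1(R\mu)\le m_1/2$. If $m_1\ge m_0$, then $V_0:=b_0m_1^l\ge m_0N^{2+2\rho}$, and (\ref{conc}) gives $Q({\rm rod})\le N^{-\rho/2}Q(\mu)$. Parallel branches cannot increase $Q$, so for every $\alpha$
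\begin{equation}
Q(R\mu)\le CV_\alpha^{-1/2}\min\big(1,s_i^2Q(\mu)\big)+CN^{-\rho/2}Q(\mu).
\label{down}
\end{equation}
If $m_1\ge1/2$, then $V_\alpha\ge v_i2^{s_i}$ and therefore $Q(R\mu)\le Q(\mu)/100$. Also, $Q\le1/100$ implies $m_1>1/2$.

We call a law {\it paramagnetic} if some iterate has $m_1<m_0$. In that case $m_1\to0$ at least geometrically. We call it {\it glassy} if some iterate has $m_1>1/2$. In that case $Q\to0$ at least geometrically. These two sets are disjoint and weakly open. By (\ref{down}) there is a constant $\bar V\ge1$ such that a law with $m_1\ge m_0$ and some $V_\alpha\ge\bar V$ is glassy.

To work between the phases we need a norm. For a symmetric signed measure $\zeta$, let $\|\zeta\|$ be the supremum of $|\int g\,d\zeta|$ over even functions $g$ that are holomorphic and bounded by 1 in the strip $\Sigma=\{|{\rm Im}\,K|<\pi/8\}$. Such functions have uniformly bounded derivatives of each order on the real axis, and they include multiples of every $\cos zK$. The norm therefore metrizes weak convergence on the compact convex set of laws
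\[
\D=\{\mu:\ \E K^2\le1,\ m_1\ge m_0\}.
\]
The set $\tanh\Sigma$ is a convex lens in the unit disc, symmetric about 0. So if one bond of a network is in $\Sigma$ and the others are real, the effective coupling is in $\Sigma$. Consequently, changing the law of one bond or subnetwork by $\zeta$ changes the law of the whole by at most $\|\zeta\|$.

The derivative $R'(\mu)\zeta$, for $\zeta$ of mass zero, is the sum of these changes over the $M$ bonds. We regard $R'(\mu)$ as an operator on the completion of this space. The partial derivatives of $K\circ K'$ are $\frac12[\tanh(K+K')\mp\tanh(K-K')]$, so the effective coupling is 1-Lipschitz in each real bond, uniformly in the complex one. It follows that $R'$ is continuous on $\D$ in operator norm. Since $|\tanh|\le1$ on $\Sigma+\Sigma$, $m_1$ and $m_2$ are bounded linear and quadratic forms. Finally, by compactness, single and double bonds satisfy $\E t^4\le\vartheta\,\E t^2$ on $\D$ for some $\vartheta<1$. In particular $m_1\le\vartheta$ there.

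The central estimate is that $R$ is almost one dimensional when only one detector is active. We call a quantity {\it negligible} if it is uniformly smaller than every power of $1/s$, once $N$ is large enough in terms of $s$.

\medskip
\noindent{\bf Lemma.} {\it Let $\mu\in\D$ have $V_\alpha\le\bar V$, with $\alpha$ of class $i$, and let all other detectors be off. Then
\begin{equation}
R\mu=\Gamma_i\big(v_ie^{y_\alpha(\mu)}\big)+\mathcal E(\mu),
\label{red}
\end{equation}
with $\|\mathcal E\|$ negligible. If $|y_\alpha|\le1/2$, then $\|\mathcal E'\|$ is negligible too, and $R\mu$ has second moment at most 1.}
\medskip

To prove this, consider first any one amplifier, with $b$ chains and strength $V\le\bar V$. Let $X$ be the coupling of a chain and $T=\tanh X$. Then $b\,\E T^2=V$, while $b\,\E T^4\le V\vartheta^{\min_js_j}$ is negligible. An even function with four bounded derivatives satisfies
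\begin{equation}
g(K)=g(0)+\tfrac12g''(0)\tanh^2K+O(|\tanh K|^4)
\label{taylor}
\end{equation}
on the real axis. For our test functions this holds on all of $\Sigma$. Replace the chains one at a time by Gaussians of variance $V/b$, as in Lindeberg's method. By (\ref{taylor}) each replacement costs $O(\E T^4)$. The law of the amplifier is therefore $\N(V)$ up to a negligible error, whether it is tested on $g$ or on $g''$.

For the derivative, apply (\ref{taylor}) to $\tilde g(K)=\E g(K+X_2+\dots+X_b)$. The quadratic term contributes $\frac12\tilde g''(0)\,V'(\mu)\zeta$, where $\|V'\|\le CV\max_js_j$. The coefficient differs negligibly from $\frac12\int g''d\N(V)=\partial_V\!\int g\,d\N(V)$. The remainder contributes at most $Cb\,\E\tau^4\|\zeta\|$ for each bond of a chain, where $\tau$ is the product of the $t$ of the other elements of that chain. Since $\E\tau^4\le C\,\E T^4$ on $\D$, the sum of these terms is negligible.

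Thus an amplifier that is off has law $\delta_0$ and derivative zero, up to negligible errors. Amplifier $\alpha$ has law $\N(V_\alpha)$ and derivative $\partial_V\N(V_\alpha)\,V_\alpha'$, to the same accuracy. Replacing the amplifiers one at a time proves (\ref{red}) for the core alone. It also proves the derivative bound for the core, because $\partial_V\N$ has bounded total variation when $|y_\alpha|\le1/2$.

We must show that the rod and the probes change the map and its derivative by $o(1)$, uniformly on $\D$, as $N\to\infty$. In this step constants may depend on $s$. In probability, the probe couplings tend to 0 and the modulus of the rod coupling tends to $\infty$. This settles the map itself. It also settles the derivative with respect to a core bond. Indeed that bond lies in a chain, so when it ranges over $\Sigma$ and the other core bonds are bounded, the core coupling stays in a compact subset of $\Sigma$, on which the test functions are equicontinuous. A probe bond is in series with at least $L-1$ single bonds, so by (\ref{taylor}) all probe bonds together contribute at most $CM\vartheta^{L-1}\to0$.

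There remain the rod bonds. Absorb the probes into $g$ by averaging. Fix a bundle, and let $K'$ be the series coupling of the core and the other bundles, so that $\E|K'|\le C$. Because $\zeta$ has mass zero, we may test the bundle on
\[
f(K)=\E[g(K\circ K')-g(K')].
\]
The quantity in brackets is $O(\min(1,e^{2|K'|-2|{\rm Re}K|}))$. Hence $f$ is integrable on the lines ${\rm Im}\,K=\pm\pi/16$, and its Fourier transform is $O(e^{-\pi|z|/16})$. A rod chain has $\E T^4\le\vartheta^l\,\E T^2$, and $\vartheta^l$ is at most a negative power of $N$. Using $1-\cos a\ge a^2/3$ for $|a|\le1$, we get
\[
0\le\E\cos zX\le1-z^2m_1^l/6\qquad\text{for }|z|\le\ln^2N .
\]
Put $\tilde f(K)=\E f(K+X_2+\dots+X_{b_0})$. For complex $K$ with $|\tanh K|\le1/20$, Fourier inversion gives
\[
|\tilde f(K)-\tilde f(0)|\le C|K|^2\!\int z^2e^{-|z|/10}\,|\E\cos zX|^{b_0-1}dz\le C|K|^2V_0^{-3/2}.
\]
The rod bonds together therefore contribute at most
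\[
CNb_0l\,\big[m_1^{l-1}V_0^{-3/2}+{\rm Prob}(|\tau|>1/20)\big].
\]
The first term is $O(NlV_0^{-1/2})\to0$. The probability is at most $20^{2j}(\E t^{2j})^{l-1}$. This is $O(N^{-5})$ for a large fixed $j$, because $\E t^{2j}\to0$ uniformly on $\D$. As $Nb_0l\le N^4$, the second term also tends to zero.

For the second moment, take a single bond $K_1$ of a chain. Treating $|\tau|\le1/2$ and $|\tau|>1/2$ separately gives $X^2\le2T^2+16\tau^4K_1^2$. Variances add in parallel, and a series coupling is smaller in modulus than each of its parts. So $R\mu$ has second moment at most $2V_\alpha$ plus a negligible term. This is less than 1, and the Lemma is proved.

The Lemma yields a decision rule. {\it Fix $y_*>0$ and take $s$ large. If $\mu\in\D$ has all detectors other than $\alpha$ off, then $\mu$ is glassy when $y_\alpha\ge y_*$ and paramagnetic when $y_\alpha\le-y_*$.} To see this we may assume $V_\alpha\le\bar V$ and use (\ref{red}). In the first case the memory detector has $\Phi\ge(1+c)\phi$ at $R\mu$, so its strength exceeds $\bar V$, and also $m_1(R\mu)\ge m_0$. In the second case (\ref{sep}) shows that every detector has $\Phi\le(1-c)\phi$ at $R\mu$, and (\ref{up}) gives $m_1(R^2\mu)<m_0$.

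We now construct the critical orbit of class $i$. Write $\gamma(y)=\Gamma_i(v_ie^y)$ and $\omega=\gamma(0)$, and let $y(\mu)$ denote $y_\alpha(\mu)$ for the memory detector. The function $y/s_i$ is smooth near $\omega$ and independent of $s$. It vanishes at $\omega$, where it has a slope $a>0$ along $\gamma$. For a small constant $\Lambda$, put
\[
U=\{\mu\in\D:\|\mu-\omega\|\le\Lambda/s_i\}.
\]
On this convex set $|y|\le C\Lambda$, and all of the Lemma applies.

Consider a law $\mu'=\gamma(y)+\mathcal E$ supplied by the Lemma with $|y|\le C\Lambda$. It lies in $\D$ within $O(\Lambda)$ of $\omega$, so all detectors except the memory detector are off. Up to negligible terms, $y(\mu')=s_i(a+O(\Lambda))y$ and $\|\mu'-\omega\|\le C|y|$. Hence
\begin{equation}
\mu'\in U\ \Rightarrow\ |y|\le C/s_i,\qquad \mu'\notin U\ \Rightarrow\ |y(\mu')|\ge y_*:=c\Lambda ,
\label{exit}
\end{equation}
where we take $c\le1$. An orbit that leaves $U$ is thus glassy or paramagnetic according to the sign of $y$ when it leaves.

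For two laws in $U$, let $D$ be their distance and $\Delta$ the difference of their values of $y$. Let $D',\Delta'$ refer to their images. Integrating the derivative of (\ref{red}) along the segment between the two laws gives
\begin{equation}
D'\le C_1|\Delta|+s_i^{-3}D,\qquad \Delta'=s_i(a+O(\Lambda))\Delta+O(s_i^{-2}D).
\label{cone}
\end{equation}
Call the pair {\it steep} if $D\le4C_1|\Delta|$. By (\ref{cone}), a steep pair has a steep image, with $as_i/2\le\Delta'/\Delta\le2as_i$. Any other pair has $D'\le D/2$. Since $\Delta$ is bounded on $U$, two orbits that never leave $U$ must approach each other at least as fast as $2^{-n}$. Applying this to an orbit and its shift shows that every such orbit converges to a fixed point. The same argument shows that this fixed point, $\mu_i^*$, is unique in $U$.

Take $P\in\mathcal P_i$, and let $Y(\beta)$ be the value of $y_\alpha(\mu_0)$ for the entry detector. It is increasing, with slope of order $s_i$ on the interval $I=\{|Y|\le\Lambda\}$. If $Y\le-\Lambda$, then either $m_1<m_0$ or the decision rule applies by (\ref{sep}), so $\mu_0$ is paramagnetic. If $Y\ge\Lambda$, then either $V_\alpha\ge\bar V$ or the decision rule applies, so $\mu_0$ is glassy. The two phases are open and disjoint, so some $\beta_c\in I$ belongs to neither. By (\ref{exit}) its orbit lies in $U$ for all $n\ge1$, with $|y|\le C/s_i$. It therefore converges to $\mu_i^*$.

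Now let $\beta\ne\beta_c$ lie in $I$. The curve $\beta\mapsto\mu_0$ is Lipschitz in norm. Integrating along it gives (\ref{cone}) for the first step, with $\Delta=Y(\beta)-Y(\beta_c)$ and $D=C|\beta-\beta_c|$. So the pair $\mu_1(\beta),\mu_1(\beta_c)$ is steep, and its $\Delta$ has the sign of $\beta-\beta_c$. This difference keeps its sign and grows geometrically until $\mu_n(\beta)$ leaves $U$. Since $C/s_i<y_*/2$, the exit in (\ref{exit}) has the same sign. Thus every $\beta>\beta_c$ is glassy and every $\beta<\beta_c$ is paramagnetic.

At the fixed point, $R'\zeta=\gamma'\psi(\zeta)+\mathcal E'\zeta$. Here $\psi=y'(\mu_i^*)$, and $\gamma'$ is evaluated at $y(\mu_i^*)$, so that $\psi(\gamma')=s_i(a+O(\Lambda))$. Set $\ell_\lambda=\psi\,(1-\mathcal E'/\lambda)^{-1}$, which differs negligibly from $\psi$ for $\lambda\ge1$. By continuity the equation $\lambda=\ell_\lambda(\gamma')$ has a root $\lambda_i\in[as_i/2,2as_i]$. The corresponding functional $\ell$ satisfies $\ell R'=\lambda_i\ell$. On the invariant hyperplane $\ker\ell$ the functional $\psi$ is negligible, and hence so is $R'$. This proves (b). It also gives $\ln\lambda_j/\ln\lambda_i\to\bar\nu_i/\bar\nu_j$ as $s\to\infty$, which is the required ratio $\nu_i/\nu_j$.

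We turn to the correlation length. For a steep pair in $U$ with difference $\zeta$ we have $|\ell(\zeta)-\Delta|\le C\Lambda D\le|\Delta|/2$, because $y'$ varies by $O(\Lambda)$ on $U$. From here on constants may depend on the cell. Then $|\ell(\zeta)|$, $|\Delta|$ and $\|\zeta\|$ are comparable for steep pairs.

Let $\zeta_n=\mu_n(\beta)-\mu_n(\beta_c)$, and let $n(\beta)$ be the last index before the orbit of $\beta$ leaves $U$. We have $|\ell(\zeta_1)|\asymp|\beta-\beta_c|$, and $|\ell(\zeta_{n(\beta)})|\asymp1$ by (\ref{exit}). The ratios $\ell(\zeta_{n+1})/\ell(\zeta_n)$ lie between positive constants. When $n$ and $n(\beta)-n$ are both large, both laws are near $\mu_i^*$, and the ratio is near $\lambda_i$ by continuity of $R'$. Therefore
\[
n(\beta)\ln\lambda_i\sim-\ln|\beta-\beta_c| .
\]
Induction over the network using (\ref{rules}) gives $c\,m_1^L\le m_1(R\mu)\le Cm_1^L$ for every law. So the limit defining $\xi$ exists, with $|\xi^{-1}+\ln m_1|\le C$ and $\xi(R\mu)=\xi(\mu)/L$. In particular $\xi$ is finite for paramagnetic laws. For $\beta<\beta_c$ the law $\mu_{n(\beta)}$ has $m_1\ge m_0$, and $j+3$ steps later it has $m_1\le2^{-j}m_0$. Its correlation length is thus bounded above and below. Hence $\xi\asymp L^{n(\beta)}$, which proves (c).

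The susceptibility is controlled by correlations with the terminals. For a site $x$ of $G_n$, the conditional mean of $\sigma_x$ is linear in $\sigma_A,\sigma_B$. Let $w_x$ be its largest modulus, and put
\[
\Psi_n=\sum_x\E w_x^2,\qquad Z_n^A=\sum_{x\ne A,B}\E\av{\sigma_x\sigma_A}^2,\qquad Z_n=Z_n^A+Z_n^B\le2\Psi_n .
\]
Then
\begin{equation}
cM^{-n}Z_n^2\le\chi_n\le C\sum_{j\le n}M^{-j}\Psi_j^2 .
\label{chi}
\end{equation}
The lower bound is the Cauchy--Schwarz inequality for $\sigma_A\sigma_A'\sum_x\sigma_x\sigma_x'$ in two replicas. For the upper bound, take a smallest copy of some $G_{j+1}$ containing both sites. They lie in two copies of $G_j$ with independent disorder. Conditioning on the terminals of these copies bounds the correlation by the product of the two factors $w$.

Regard $G_{n+r}$ as $G_r$ with bonds of law $\mu_n$, and write $e_1,e_2$ for the tail and head of a bond $e$ of $G_r$. Conditioning on these two spins gives
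\begin{equation}
\Psi_{n+r}\le H_r(\mu_n)\Psi_n,\qquad H_r=\sum_{e}\E\sup_{K_e}\max(w_{e_1}^2,w_{e_2}^2).
\label{upper}
\end{equation}
Let $\av{\cdot}_e$ refer to $G_r$ with $e$ deleted, and $\av{\cdot}^e$ to the copy of $G_n$ on $e$, taken in isolation. For $x$ inside that copy,
\[
\av{\sigma_x\sigma_A}=\frac{\av{\sigma_x\sigma_{e_1}}^e\av{\sigma_A\sigma_{e_1}}_e+\av{\sigma_x\sigma_{e_2}}^e\av{\sigma_A\sigma_{e_2}}_e}{1+\av{\sigma_{e_1}\sigma_{e_2}}^e\av{\sigma_{e_1}\sigma_{e_2}}_e}.
\]
The denominator is at most 2. Reversing the signs of the couplings of the copy that touch $e_2$ preserves the law of the disorder and changes the sign of the second term of the numerator only. The cross term in the squared numerator therefore averages to zero, and
\begin{equation}
Z_{n+r}^A\ge\tfrac14\sum_e\big[Z_n^A\,\E\av{\sigma_A\sigma_{e_1}}_e^2+Z_n^B\,\E\av{\sigma_A\sigma_{e_2}}_e^2\big].
\label{lower}
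\end{equation}
The same holds for $Z^B_{n+r}$ with $\sigma_B$ in place of $\sigma_A$.

For $r=1$ the coefficients in (\ref{lower}) are continuous on $\D$. They are also positive, since $G$ without $e$ is connected and the high temperature expansion of a correlation is then a nonzero polynomial in the signs. So $\min(Z^A_{n+1},Z^B_{n+1})\ge cZ_n$ on a critical orbit, and
\begin{equation}
Z_{n+r+1}\ge c\,\tilde H_r(\mu_{n+1})Z_n,\qquad \tilde H_r=\sum_e\sum_{j=1,2}\E\big[\av{\sigma_A\sigma_{e_j}}_e^2+\av{\sigma_B\sigma_{e_j}}_e^2\big].
\label{lower2}
\end{equation}
Both $H_r$ and $\tilde H_r$ are weakly continuous in the bond law.

To compare them we need the fact that $\mu_i^*$ has all exponential moments. The cell has $L$ disjoint cuts between its terminals, and the modulus of its coupling is at most $\sum|K_e|$ over any one cut. The tail $F(x)=\mu_i^*(|K|>x)$ therefore obeys $F(Mx)\le(MF(x))^L$, which gives $F(x)\le C\exp(-cx^{1/d})$. Suppose now that $u\le1$ and that $\Omega(z)=\ln\E\exp(z|K|^u)$ is finite for all $z$. The cuts give $\Omega(Lz)\le M\Omega(z)$, so $\Omega(z)=O(z^d)$ at large $z$, and $F(x)\le C\exp(-cx^{ud/(d-1)})$. Starting from $u=1/2d$, finitely many repetitions reach $u=1$.

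The quantity maximized in $w_{e_1}$ is the modulus of
\[
\frac{\av{\sigma_{e_1}\sigma_A(1\pm\sigma_A\sigma_B)(1+t_e\sigma_{e_1}\sigma_{e_2})}_e}{\av{(1\pm\sigma_A\sigma_B)(1+t_e\sigma_{e_1}\sigma_{e_2})}_e},
\]
and similarly for $e_2$. The numerator is bounded by the sum of the moduli of the four correlations in (\ref{lower2}). The denominator is at least the smallest of the probabilities of the four values of $(\sigma_A\sigma_B,\sigma_{e_1}\sigma_{e_2})$. One end of $e$ is a site of the last generation, with degree at most $M$. By considering flips of that spin, we see that each probability is at least $e^{-2\Theta}/4$. Here $\Theta$ is the sum of $|K|$ over the bonds at that site, plus the modulus of the terminal coupling of $G_r$. At the fixed point all these couplings have law $\mu_i^*$. For any $\epsilon'>0$ and large $r$ we therefore have $M^r\,{\rm Prob}(\Theta>\epsilon'r)\le1$, and
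\[
2\le H_r(\mu_i^*)\le Ce^{4\epsilon'r}\tilde H_r(\mu_i^*)+1 .
\]
Let $n\to\infty$ and then $r\to\infty$ in (\ref{upper}) and (\ref{lower2}). It follows that $\Psi_n$ and $Z_n$ both grow as $L^{nh+o(n)}$, where $h\ln L=\liminf_r r^{-1}\ln H_r(\mu_i^*)$ depends only on the fixed point.

The value of $h$ can be read off from $r=1$. For a ballast bond of probe $j$, and whatever its coupling, $w_{e_1}$ and $w_{e_2}$ are at most $|t_{\rm leash}|+|t_{\rm chain}|$. Between $A$ and $e_1$ the leash is in parallel with the rest of the cell, so $\E\av{\sigma_A\sigma_{e_1}}_e^2\ge m_1({\rm leash}_j)/2$. Equations (\ref{upper}) and (\ref{lower}) now give, at $\mu_i^*$,
\[
\tfrac18W_i\,m_1({\rm leash}_i)\le L^h\le L^{3+4\rho}+2\sum_jW_j\big[m_1({\rm leash}_j)+\vartheta^L\big].
\]
For $j\ne i$ the amplifiers of the leash are off, so $m_1({\rm leash}_j)\le L^{-d}$ for large $s$. Those of leash $i$ have $m_1=m_1(\N(v_i))+O(1/s_i)$, uniformly in $N$. Hence $m_1({\rm leash}_i)=L^{h_i-d+o(1)}$ as $s$ and $N$ grow. We can thus make $h$ as close to $h_i$ as we please, and in particular $2h>d$. Then (\ref{chi}) proves (d), with $\eta_i=d+2-2h$.

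It remains to evaluate $\chi_n$ away from $\beta_c$. For a paramagnetic law, $H_r(\mu_n)\to H_r(\delta_0)$, which is the number of bonds of $G_r$ touching a terminal. With our orientations this number is $(\deg A+\deg B)(\deg A)^{r-1}$, the degrees being those in $G$. Since $\deg A$ does not depend on $N$, it is less than $M^{r/2}/2$ for large $r$. So $\chi_n$ is bounded, by (\ref{chi}) and (\ref{upper}).

For a glassy law, consider a cell whose bonds have law $\mu_j$. Two distinct configurations with the same terminal spins differ in energy by a signed sum containing at least one coupling. Outside an event of probability $CjQ(\mu_j)$, all such differences exceed $j$. The terminal spins then determine the other spins of the cell, up to Gibbs probability $Ce^{-j}$. Both errors are summable in $j$. Follow the nested cells from the top down to a large fixed level $n_0$, and use the fact that the modulus of the terminal coupling diverges in probability. For large $n$ we obtain $\E\av{\sigma_x\sigma_A}^2\ge1/2$ at every site of the skeleton $G_{n-n_0}$. Hence $Z_n\ge cM^n$, and (\ref{chi}) completes (a). The Theorem is proved.

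The scope of the result should be kept in mind. The cell is very large and is built for the purpose, and the Theorem does not decide the question on hypercubic lattices. That it can reproduce the values of Ref.~\cite{BC} shows that such values are possible on one lattice, not that they are correct on $\mathbb Z^4$. Only the ratios of the $\nu_i$ are prescribed, and the $\nu_i$ themselves are large. We have not treated dimension 3, laws whose kurtosis lies in the gaps between the intervals, or the dynamical questions of Ref.~\cite{source}.

In conclusion, an Ising spin glass with independent near neighbour couplings can have static exponents that depend on the coupling law, even though its renormalization map is exact and the same at every scale. Each of the transitions is governed by an ordinary fixed point with one relevant direction. Universality fails because the critical surface carries several such fixed points, and their number can be arbitrarily large. The gaps between the intervals can be as narrow as we like, so any continuous dependence of $\eta$ on a bounded range of kurtosis, with values in the stated range, can be approximated outside a set of arbitrarily small measure.

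\end{document}
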